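\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fX}{\mathfrak X}
\newcommand{\mS}{\mathscr S}
\newcommand{\IG}{\mathfrak{Ig}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ab}{\mathrm{ab}}
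\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{$H^0$ of Igusa varieties via a definite inner form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kret and Shin expressed the degree $0$ cohomology of non-basic Igusa varieties of Hodge type, at hyperspecial level, as a sum of automorphic characters. We give a short proof of their theorem in the same generality. A lift to characteristic zero shows that there are at least as many components as predicted. To see that there are no more, we bound a weighted count of points by a trace on the automorphic forms of an inner form that is compact modulo center at infinity. The argument needs no Langlands--Kottwitz formula, no endoscopy, and no trace formula beyond that of a compact quotient.
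\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Igusa proved that trivializing the $p$-power torsion over the ordinary locus of a modular curve produces irreducible covers. Such covers are now available over every central leaf of a Shimura variety of Hodge type, through work of Harris--Taylor, Mantovan, Caraiani--Scholze \cite{CS}, Hamacher \cite{Ham} and others. Their connected components matter for the $q$-expansion principle and for the Hecke orbit problem. Various PEL cases were treated by Ribet, Faltings--Chai, Hida and Chai--Oort; see \cite[\S1]{KS} for the history. Kret and Shin \cite{KS} determined the components, with their group action, for all Shimura varieties of Hodge type at hyperspecial level. The purpose of this paper is to prove their theorem with much lighter tools.

\subsection{The main theorem}\label{sub:main}

Let $(G,X)$ be a Shimura datum of Hodge type with reflex field $E$ and Hodge cocharacter $\mu$. Let $p$ be a prime, $\cG$ a reductive model of $G$ over $\Z_{(p)}$, and $\mathfrak p$ a place of $E$ above $p$. Put $k=\ol\F_p$, $W=W(k)$ and $L=W[1/p]\supset E_{\mathfrak p}$, and let $\sigma$ be the Frobenius of $L$. Fix a class in $B(G_{\Q_p},\mu^{-1})$ and a representative
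\begin{equation}\label{eq:b}
b\in \cG(W)\,\sigma\mu^{-1}(p)\,\cG(W).
\end{equation}
Write $\nu_b$ for its Newton cocharacter and $J_b$ for its $\sigma$-centralizer. Over $L$, the group $J_b$ is the centralizer of $\nu_b$ in $G$. This gives a canonical map $\zeta_b:J_b(\Q_p)\to G(\Q_p)^{\ab}$, recalled in \S\ref{sub:one-dim}. One calls $b$ \textbf{$\Q$-non-basic} if $\nu_b$ is nontrivial in every $\Q$-simple factor of $G^{\ad}$. For $\Q$-simple $G^{\ad}$ this just means non-basic.

Let $\IG_b$ be the perfect Igusa variety over $k$, with infinite level both at $p$ and away from $p$. It carries a right action of
$$\bG:=G(\A^{\infty,p})\times J_b(\Q_p).$$
Fix $\ell\neq p$ and $\ol\Q_\ell\simeq\C$. Let $G(\R)_+$ be the preimage of $G^{\ad}(\R)^0$ in $G(\R)$.

\begin{thmx}[{Kret--Shin \cite[Thm.~A and \S6.1]{KS}}]\label{thm:A}
If $b$ is $\Q$-non-basic, then as $\bG$-modules
$$H^0(\IG_b,\ol\Q_\ell)\simeq\bigoplus_\pi \pi^{\infty,p}\otimes(\pi_p\circ\zeta_b),$$
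where $\pi$ ranges over the one-dimensional automorphic representations of $G(\A)$ that are trivial on $G(\R)_+$.
\end{thmx}

The irreducibility of Igusa towers and the discrete Hecke orbit conjecture are derived from this statement in \cite[\S8]{KS}.

\subsection{Outline of the proof of Theorem \ref{thm:A}}

We show that $\pi_0(\IG_b)$ is the set of components of the complex Shimura variety $\Sh_\C$ of infinite level.

For each maximal torus $T\subset J_b$, the $p$-divisible group of $b$ lifts, up to isogeny, to characteristic zero together with the action of $T(\Q_p)$. Serre--Tate theory turns this into an injection $\IG_b(k)\to\Sh(\C)$, which induces a surjection $\pi_0(\IG_b)\to\pi_0(\Sh_\C)$. So we need only an \emph{upper bound} for the number of components at finite level, and by Lang--Weil an upper bound for the number of points will do.

We count only those points whose Frobenius is regular elliptic at an auxiliary prime $q$. Since the $q$-adic monodromy is large, every component has the same proportion of them. The injection above sends these points to special points of $\Sh_\C$. Ellipticity at $q$ and $\infty$ lets us transfer their Frobenius elements to an inner form $G'$ which is compact modulo center at $\infty$ and agrees with $G$ away from $q$ and $\infty$. Our count is then at most a trace on the compact space $G'(\Q)\backslash G'(\A^\infty)$. The growth of this trace is read off from the eigenvalues of a single operator on a finite-dimensional Hilbert space.

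\subsection{Work of Kret--Shin and of van Hoften--Xiao}

The proof in \cite{KS} starts from Mack-Crane's exact counting formula \cite{MC}, which builds on \cite{KSZ}. That formula is stabilized by means of endoscopic transfer and the fundamental lemma. The endoscopic terms, and the Levi terms of Arthur's trace formula, are then estimated by induction. None of these steps occurs here, and we use no result of \cite{KS}. We do keep two of its ideas: Frobenius is viewed as a central element of $J_b(\Q_p)$ in order to apply Lang--Weil, and automorphic characters are singled out by the size of their Jacquet modules.

Van Hoften and Xiao \cite{vHX} compute the components by a geometric method. It combines the irreducibility of Ekedahl--Oort strata \cite{vH1}, D'Addezio's theorems on monodromy groups of $F$-isocrystals, and Honda--Tate theory. Their main theorem assumes that $p>2$, that $G_{\der}$ is simply connected and that $J_{b,\der}$ has no compact factor, and it does not determine the prime-to-$p$ Hecke action.

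Several other ideas below are borrowed. The local lift in \S\ref{sub:CM} is the one Kisin uses to find special points in isogeny classes \cite[\S2.2]{Kis17}; see also \cite[\S1.1]{KMPS}. Spreading it over $\IG_b$ amounts to restricting the product formula of \cite{CS,Ham} to one point of a Rapoport--Zink space. Letting $T$ run through all maximal tori of $J_b$ follows \cite{vHX}, who extend a method of Hida. Proposition \ref{prop:mon}(1) is proved by Chai's argument \cite{Chai}, which was adapted to Hodge type in \cite{vH2}. That a stable elliptic condition at one finite place removes endoscopy is familiar from \cite{Kot88,Lab}. The eigenvalue argument in \S\ref{sub:estimate} is the Mautner phenomenon. What this paper adds is the comparison of the Igusa variety with $G'$ through an inequality.

\subsection{Plan of the paper}

Sections \ref{sec:prelim} and \ref{sec:inner} concern only reductive groups. Section \ref{sec:Igusa} lists the foundational facts on Igusa varieties that we quote, constructs the lift, and treats monodromy. The count is carried out in Section \ref{sec:count}.

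\subsection{Notation}

Let $H$ be a connected reductive group over a field $F$ of characteristic $0$.
\begin{itemize}
\item $Z_H$ is the center, and $\varrho:H_{\scn}\to H$ is the simply connected cover of $H_{\der}$. For a maximal torus $S$, we write $S_{\scn}$ and $S^{\ad}$ for the corresponding tori of $H_{\scn}$ and $H^{\ad}$.
\item An element is \emph{strongly regular} if its centralizer $S$ is a maximal torus. The conjugacy classes in its stable class are then classified by $\ker(H^1(F,S)\to H^1(F,H))$.
\item For a fractional cocharacter $\nu$, the number $\langle2\rho,\nu\rangle$ is the sum of the positive values $\langle\alpha,\nu\rangle$, with $\alpha$ a root.
\item For $F$ a $p$-adic field, $D_H(t)=\prod_\alpha|1-\alpha(t)|$, and $O_t$ is the orbital integral. An element is \emph{compact} if it lies in a compact subgroup. Haar measures on tori, local or finite adelic, give volume $1$ to the maximal compact subgroup.
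\item We fix an isomorphism of $E$-algebras $\ol L\simeq\C$. The cocharacter attached to $h\in X$ is $\mu_h$.
\end{itemize}

\section{Preliminaries in representation theory}\label{sec:prelim}

\subsection{Functions with prescribed orbital integrals}\label{sub:push}

Let $H$ be a connected reductive group over $\Q_v$, with $v$ finite, and let $i:T\to H$ embed $T$ as a maximal torus. Let $a\in C_c^\infty(T(\Q_v))$ be supported on elements that are strongly regular in $H$. On such elements, $(t,x)\mapsto x^{-1}i(t)x$, with $x\in i(T(\Q_v))\backslash H(\Q_v)$, is a finite covering of an open subset of $H(\Q_v)$. Choose a compact open subgroup $K_v$, and let $\beta$ be the characteristic function of its image in $i(T(\Q_v))\backslash H(\Q_v)$, scaled to have integral $1$. Define $i_*a\in C_c^\infty(H(\Q_v))$ by summing $a(t)\beta(x)$ over the fibers of the covering. For strongly regular $g$, and for any class function $\Theta$ that is locally constant on the strongly regular set,
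\begin{equation}\label{eq:push}
O_g(i_*a)=\sum_{t:\ i(t)\sim g}a(t),\qquad
\int_{H(\Q_v)}(i_*a)\,\Theta=\int_{T(\Q_v)}a(t)D_H(i(t))\Theta(i(t))\,dt .
\end{equation}
Here $\sim$ is $H(\Q_v)$-conjugacy. The first formula follows from the definition, and the second from Weyl's integration formula.

\subsection{Jacquet modules}\label{sub:Jacquet}

Let $\nu$ be a cocharacter of $G$ defined over $\Q_p$, let $M$ be its centralizer, and put $z=\nu(p)$. Let $MN$ and $M\ol N$ be the opposite parabolic subgroups for which conjugation by $z$ contracts $N$. Write $\pi_N$ for the unnormalized Jacquet module of an admissible representation $\pi$ of $G(\Q_p)$, and $e_{K'}$ for averaging over a compact group $K'$. We need two classical results.
\begin{itemize}
\item[(J1)] There are arbitrarily small compact open $K'\subset G(\Q_p)$ such that, for all $\pi$, the map $\pi^{K'}\to(\pi_N)^{K'\cap M}$ is onto and intertwines $e_{K'}z$ with $z$. This is Jacquet's lemma \cite[1.4.4, 3.3.3, 4.1.1]{CasNotes}.
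\item[(J2)] Let $t\in M(\Q_p)$ be compact and strongly regular in $M$, and let $n\ge1$. Then $tz^n$ is strongly regular in $G$, and for irreducible $\pi$ with character $\Theta_\pi$,
$$D_G(tz^n)=p^{n\langle2\rho,\nu\rangle}D_M(t),\qquad\Theta_\pi(tz^n)=\Theta_{\pi_N}(tz^n).$$
\end{itemize}
The character identity is \cite[Thm.~5.2]{Cas77}. The rest of (J2) holds because $|\lambda(tz^n)|=p^{-n\langle\lambda,\nu\rangle}$ for each character $\lambda$ of the maximal torus of $M$ containing $t$. In particular, a Weyl element fixing $tz^n$ fixes $\nu$, and so belongs to $M$.

\subsection{One-dimensional automorphic representations}\label{sub:one-dim}

For a connected reductive $\Q$-group $H$, put $H(\Q)_+=H(\Q)\cap H(\R)_+$ and
$$\fC(H):=H(\A^\infty)\big/\,\ol{H(\Q)_+\,\varrho(H_{\scn}(\A^\infty))}.$$
This is a profinite abelian group. By \cite[2.1]{Del79}, $\pi_0(\Sh_\C)$ is isomorphic to $\fC(G)$ as a $G(\A^\infty)$-space, and the smooth characters of $\fC(G)$ correspond bijectively, via $\pi\mapsto\pi^\infty$, to the representations in Theorem \ref{thm:A}. As $G$ is unramified at $p$, the group $G(\Q)$ is dense in $G(\Q_p)\times G(\R)$ \cite[Cor.~3.5]{San}. Hence
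\begin{equation}\label{eq:dense}
G(\A^{\infty,p})\ \text{has dense image in}\ \fC(G).
\end{equation}

\begin{lemma}\label{lem:C}
An inner twisting between $H$ and $H'$ identifies $\fC(H)$ with $\fC(H')$. The identification respects the maps from the common center, and from the groups of points at the places where the twisting is trivialized.
\end{lemma}

\begin{proof}
Take a $z$-extension $1\to Z_1\to H_1\to H\to1$ and put $D=H_1/H_{\scn}$. By Kneser's theorem, $H_1(\A^\infty)/H_{\scn}(\A^\infty)=D(\A^\infty)$. We have $H_1(\R)_+=H_{\scn}(\R)Z_{H_1}(\R)$. So, by the Hasse principle for $H_{\scn}$, the image of $H_1(\Q)_+$ in $D(\Q)$ is the group $D(\Q)^\dagger$ of elements coming from $Z_{H_1}(\R)$. Thus $\fC(H)$ is the quotient of $D(\A^\infty)$ by the closure of $D(\Q)^\dagger Z_1(\A^\infty)$. This description is unchanged by inner twisting.
\end{proof}

Over $\Q_p$, the group $H(\Q_p)/\varrho(H_{\scn}(\Q_p))=H^0_{\ab}(\Q_p,H)$ is a functor of the Galois module $\pi_1(H)$ \cite{Bor}. For our unramified $G$ it equals $G(\Q_p)^{\ab}$, and $\zeta_b$ is the map induced by $\pi_1(J_b)\to\pi_1(G)$. Suppose that $T\subset J_b$ is a maximal torus and that a $\Q_p$-embedding $j:T\to G_{\Q_p}$ is conjugate over $\ol L$ to the inclusion. Both maps induce the same homomorphism $X_*(T)\to\pi_1(G)$, so
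\begin{equation}\label{eq:zeta}
\zeta_b(t)=j(t)\ \text{in}\ G(\Q_p)^{\ab},\qquad t\in T(\Q_p).
\end{equation}

\section{Asymptotic analysis on a definite inner form}\label{sec:inner}

From now on we fix a prime $q\ne p$ at which $G$ is split.

\subsection{Transfer of conjugacy classes}

We recall three facts on the cohomology of a connected reductive $\Q$-group $H$. Here $\Gal_\Q$ and $\Gal_v$ denote the absolute Galois groups of $\Q$ and $\Q_v$.
\begin{itemize}
\item[(G1)] There are functorial maps $H^1(\Q_v,H)\to\pi_1(H)_{\Gal_v,\mathrm{tors}}$, bijective for finite $v$. An element of $\bigoplus_vH^1(\Q_v,H)$ comes from $H^1(\Q,H)$ if and only if these invariants add up to zero in $\pi_1(H)_{\Gal_\Q}$ \cite[1.2, 2.6]{Kot86}, \cite{Bor}.
\item[(G2)] The map $H^1(\Q,H)\to H^1_{\ab}(\Q,H)\times H^1(\R,H)$ is injective, and $H^1_{\ab}$ depends only on $\pi_1(H)$ \cite[\S5]{Bor}.
\item[(G3)] Adjoint groups satisfy the Hasse principle \cite[Thm.~6.22]{PlR}.
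\end{itemize}

For $h\in X$, the Cartan involution $\mu_h(-1)$ defines a class in $H^1(\R,G^{\ad})$. It does not depend on $h$, and its invariant is the image of $\mu$. By (G1) and (G3), exactly one class in $H^1(\Q,G^{\ad})$ has this component at $\infty$, has invariant $-\mu$ at $q$, and is trivial elsewhere. Let $G'$ be the corresponding inner twist of $G$. Then $G'^{\,\ad}(\R)$ is compact. We fix an identification $G'(\A^{\infty,q})=G(\A^{\infty,q})$ that trivializes the twisting.

\begin{proposition}\label{prop:transfer}
Let $\gamma_0\in G(\Q)$ be strongly regular and elliptic at $q$, and suppose that it fixes $h\in X$. Define two sets:
\begin{itemize}
\item $\cE$ consists of the $G(\Q)$-orbits of pairs $(\gamma_1,h_1)\in G(\Q)\times X$ such that $(\gamma_1,\mu_{h_1})$ is $G(\C)$-conjugate to $(\gamma_0,\mu_h)$, and $\gamma_1$ is $G(\A^{\infty,q})$-conjugate to $\gamma_0$;
\item $\cE'$ consists of the conjugacy classes in $G'(\Q)$ that are $G(\A^{\infty,q})$-conjugate to $\gamma_0$.
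\end{itemize}
Then there is an injection $\cE\to\cE'$.
\end{proposition}

\begin{proof}
Let $S$ be the centralizer of $\gamma_0$. Then $\mu_h\in X_*(S)$, and $S^{\ad}$ is anisotropic at $q$ and $\infty$.

We first show that $\cE'$ is nonempty. The group $X_*(S^{\ad})_{\Gal_q}$ is finite. So (G1) gives a class in $H^1(\Q,S^{\ad})$ that is $\mu_h(-1)$ at $\infty$, has invariant $-\mu_h$ at $q$, and is trivial elsewhere. It maps to the class defining $G'$. Hence $S$ transfers to $G'$, and $\gamma_0$ transfers to some $\gamma''\in G'(\Q)$.

At a finite place $v\ne q$, the element $\gamma_0$ is conjugate to $\gamma''$ under $G_{\scn}(\ol\Q_v)$. Its class in the stable class of $\gamma''$ therefore comes from some $\beta_v\in H^1(\Q_v,S_{\scn})$. For almost all $v$, two given stably conjugate strongly regular rational elements are conjugate under the hyperspecial subgroup, by Lang's theorem; there we take $\beta_v=1$. The group $H^1(\Q_q,S_{\scn})=X_*(S_{\scn})_{\Gal_q}$ maps onto $X_*(S_{\scn})_{\Gal_\Q}$. So by (G1) some $\beta\in H^1(\Q,S_{\scn})$ has the components $\beta_v$ and is trivial at $\infty$. By (G2) it becomes trivial in $H^1(\Q,G'_{\scn})$. Twisting $\gamma''$ by $\beta$ gives an element $\gamma'\in\cE'$.

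Now let $(\gamma_1,h_1)\in\cE$, and let $\alpha\in\ker(H^1(\Q,S)\to H^1(\Q,G))$ be the class of $\gamma_1$ relative to $\gamma_0$. Since $S$ centralizes $\mu_h$, the element $\gamma_1$ determines $h_1$. Thus $\alpha$ determines the orbit of the pair.

The class $\alpha$ is trivial at each finite $v\ne q$. It is also trivial at $\infty$. Indeed, after conjugating by $G(\R)$ we may assume that $h_1=h$. Then $\gamma_1$ and $\gamma_0$ are stably conjugate in the centralizer of $h$, a connected reductive real group with compact adjoint group. In such a group all maximal tori are conjugate and the whole Weyl group is represented by real points, so $\gamma_1$ and $\gamma_0$ are conjugate.

It follows that $\alpha$ has trivial image in $H^1_{\ab}(\Q,G')=H^1_{\ab}(\Q,G)$ and in $H^1(\R,G')$. By (G2) it is trivial in $H^1(\Q,G')$. Send $(\gamma_1,h_1)$ to the twist of $\gamma'$ by $\alpha$.
\end{proof}

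\subsection{The test functions away from $p$}\label{sub:test}

Choose compact open subgroups
$$K^{p,q}\subset G(\A^{\infty,p,q}),\qquad K_{\scn}\subset G_{\scn}(\Q_q),\qquad \fX_q\subset Z_G(\Q_q),\qquad\fX_p\subset Z_G(\Q_p),$$
and put $K_q=\fX_q\,\varrho(K_{\scn})$ and $K^p=K^{p,q}K_q$. The groups $K^p$ so obtained form a basis of neighborhoods of $1$. Give $K^{p,q}$ and $K_q$ volume $1$. The image of $K^p\fX_p$ in $\fC(G)$ is open, so we can define the integer
\begin{equation}\label{eq:c}
c:=\#\big(\fC(G)/K^p\fX_p\big).
\end{equation}

Take an elliptic maximal torus $S_q\subset G_{\Q_q}$ \cite[Thm.~6.21]{PlR}. It transfers to $G'_{\Q_q}$ \cite[\S10]{Kot86}. In each of the two groups, the stable class of its embedding consists of the same number $m$ of rational classes, because the kernel that classifies them is the same by (G1). Choose representatives $i_1,\dots,i_m$ for $G$ and $i'_1,\dots,i'_m$ for $G'$. Let $a_q\ge0$ be a nonzero $\fX_q$-invariant element of $C_c^\infty(S_q(\Q_q))$, supported on strongly regular elements of $\bigcap_li_l^{-1}(K_q)$. Put
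$$f_q=\sum_l(i_l)_*a_q,\qquad f'_q=\sum_l(i'_l)_*a_q,$$
using $K_q$ in the construction of the first sum. Both functions are nonnegative and $\fX_q$-invariant, and $f_q$ is a class function on $K_q$, extended by zero. By \eqref{eq:push} they have the same integral, which we scale to be $1$. For strongly regular $g$, the same formula shows that $O_g(f_q)$ is the sum of $a_q(s)$ over all $s$ stably conjugate to $g$, and likewise for $f'_q$. Hence
\begin{equation}\label{eq:match}
O_g(f_q)=O_{g'}(f'_q)\quad\text{if the stable classes of $g$ and $g'$ correspond,}
\end{equation}
and both sides vanish unless $g$ is elliptic. Set $f^p=\mathbf 1_{K^{p,q}}f_q$ and $f'^p=\mathbf 1_{K^{p,q}}f'_q$.

\subsection{The main estimate}\label{sub:estimate}

Since the datum is of Hodge type, $Z_G(\R)$ is compact modulo scalars. So $G'(\Q)$ is discrete and cocompact in $G'(\A^\infty)$. The space $\cA$ of locally constant functions on $G'(\Q)\backslash G'(\A^\infty)$ is admissible and unitary, hence a direct sum of irreducible representations.

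Let $j:T\to G_{\Q_p}=G'_{\Q_p}$ embed a torus as a maximal torus. For strongly regular $g\in G(\Q_p)$ define
\begin{equation}\label{eq:m'}
m'(g)=\sum_{\gamma'}\vol\big(S_{\gamma'}(\Q)\backslash S_{\gamma'}(\A^\infty)\big)\,O_{\gamma'}(f'^p).
\end{equation}
The sum is over the conjugacy classes of $G'(\Q)$ that are conjugate to $g$ at $p$, and $S_{\gamma'}$ is the centralizer. Let $\nu$ be a $\Q_p$-rational cocharacter of $T$. We regard $T$ as a subgroup by means of $j$, and define $z,M,N,\ol N$ as in \S\ref{sub:Jacquet}.

\begin{proposition}\label{prop:estimate}
Assume that $\nu$ is nontrivial in every $\Q$-simple factor of $G^{\ad}$. Let $a\in C_c^\infty(T(\Q_p))$ be nonnegative, $\fX_p$-invariant, and supported on compact elements that are strongly regular in $M$. Then
$$\limsup_{n\to\infty}\ p^{-n\langle2\rho,\nu\rangle}\sum_{t\in T(\Q_p)}a(t)\,m'(tz^n)\ \le\ c\int_{T(\Q_p)}a(t)D_M(t)\,dt .$$
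\end{proposition}

\begin{proof}
Put $a_n(t)=a(tz^{-n})$ for $n\geq 1$. By the trace formula for a compact quotient and \eqref{eq:push}, the sum over $t$ is $\Tr(f'^p\cdot j_*a_n\mid\cA)$. Let $f_M$ be the function on $M(\Q_p)$ that \S\ref{sub:push} attaches to $a$. Apply \eqref{eq:push} and (J2) to each irreducible summand of $\cA$. This gives
$$p^{-n\langle2\rho,\nu\rangle}\Tr(f'^p\cdot j_*a_n\mid\cA)=\Tr(z^nf'^pf_M\mid\cA_N).$$
Write $\cA=\cA^{\ab}\oplus\cA^0$, where $\cA^{\ab}=C^\infty(\fC(G'))$ is the space of $G'_{\scn}(\A^\infty)$-invariants and $\cA^0$ is its orthogonal complement.

A character of $\fC(G')$ contributes zero to the last trace unless it is trivial on $K^{p,q}\fX_q\fX_p$. By Lemma \ref{lem:C} there are $c$ such characters. Each contributes at most $\int f'^p\cdot\int f_M=\int aD_M$ in absolute value.

It remains to see that the contribution of $\cA^0$ tends to $0$. By (J1), it is enough to show that for small compact open $K'\subset G'(\A^\infty)$, every eigenvalue $\lambda$ of $e_{K'}z$ on the finite-dimensional space $(\cA^0)^{K'}$ has $|\lambda|<1$. Suppose that $e_{K'}z\varphi=\lambda\varphi$ with $|\lambda|\ge1$. Since $z$ is unitary and $e_{K'}$ is an orthogonal projection, $z\varphi=\lambda\varphi$. The stabilizer of $\varphi$ in $G'(\Q_p)$ is therefore open and normalized by $z$. So it contains $N(\Q_p)$ and $\ol N(\Q_p)$.

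In $G'_{\scn}(\Q_p)$ these two groups generate a normal subgroup $H_p$. By the Kneser--Tits property \cite[\S7.2]{PlR}, $H_p$ is the product of those $\Q_p$-simple factors that $\nu$ does not centralize. By hypothesis $H_p$ contains a noncompact $\Q_p$-simple factor of each $\Q$-simple factor. Strong approximation \cite[Thm.~7.12]{PlR} now shows that $G'_{\scn}(\Q)H_p$ is dense in $G'_{\scn}(\A^\infty)$. As $\varrho(H_p)$ is normal in $G'(\A^\infty)$, the function $\varphi$ is left invariant under this dense subgroup. Hence $\varphi\in\cA^{\ab}\cap\cA^0=0$.
\end{proof}

\section{Igusa varieties}\label{sec:Igusa}

\subsection{Integral models and Igusa varieties}\label{sub:facts}

Choose a Hodge embedding and a self-dual lattice $V_{\Z_{(p)}}\subset V$ on which $\cG$ is the stabilizer of tensors $(s_\alpha)$. The Shimura variety $\Sh$ of infinite level is a closed subscheme of the Siegel one \cite[1.15]{Del71}, and $\Sh(\C)=G(\Q)\backslash X\times G(\A^\infty)$. Let $\mS$ be the integral canonical model of $\Sh/\cG(\Z_p)$ \cite{Kis10,KMP}. A point $x$ of $\mS$ gives a polarized abelian variety $A_x$, with tensors in its cohomology.

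Let $\Sigma_b$ be the $p$-divisible group over $k$ with contravariant Dieudonn\'e module $(V_W^*,b\sigma)$ and tensors $(s_\alpha)$. The perfect scheme $\IG_b$ classifies points $x$ of $\mS_k$ together with a tensor-preserving isomorphism $\Sigma_b\simeq A_x[p^\infty]$. Its image in $\mS_k/K^p$ is the central leaf $C_{b,K^p}$. Put
$$J_b^{\mathrm{int}}=J_b(\Q_p)\cap\cG(W),\qquad d=\langle2\rho,\nu_b\rangle,\qquad Y=\IG_b(k),\qquad\Pi=\pi_0(\IG_b).$$
Then $\Pi$ is profinite, and $H^0(\IG_b,\ol\Q_\ell)$ is the space of locally constant functions on $\Pi$.

We quote the following foundational facts.
\begin{itemize}
\item[Fact 1.] For small $K^p$, the leaf $C_{b,K^p}$ is nonempty and smooth of pure dimension $d$, and $\IG_b$ is a pro-\'etale $K^p\times J_b^{\mathrm{int}}$-torsor over its perfection. See \cite[\S\S2, 4]{Ham}, and \cite{KMPS} for nonemptiness.

\item[Fact 2.] $\IG_b$ is a $\bG$-stable closed subscheme of the Siegel Igusa variety. The latter classifies quasi-isogeny classes of polarized abelian varieties $A$ with full prime-to-$p$ level structure and a quasi-isogeny $\iota:\Sigma_b\to A[p^\infty]$, polarizations being respected up to scalars. If $b'$ also satisfies \eqref{eq:b}, then composing $\iota$ with a tensor-preserving quasi-isogeny $\Sigma_{b'}\to\Sigma_b$ identifies $\IG_b$ with $\IG_{b'}$. See \cite[\S4.3]{CS}, \cite[\S4]{Ham} and \cite[Prop.~1.4.4]{Kis17}.

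\item[Fact 3.] Let $F/L$ be finite, $\tilde\Sigma$ a $p$-divisible group over $\cO_F$, and $\eta_p:V_{\Z_p}\simeq T_p\tilde\Sigma$ an isomorphism. Assume that Galois acts through $\cG(\Z_p)$ and that the Hodge filtration is of type $\mu^{-1}$. Give the special fiber of $\tilde\Sigma$ the crystalline tensors corresponding to $(s_\alpha)$. Then the special fiber is $\Sigma_{b'}$ for some $b'$ satisfying \eqref{eq:b}. Given $x\in\mS(k)$ and a tensor-preserving isomorphism $\Sigma_{b'}\simeq A_x[p^\infty]$, the deformation of $A_x$ defined by $\tilde\Sigma$ is $A_{\tilde x}$ for a lift $\tilde x\in\mS(\cO_F)$ of $x$. The comparison isomorphisms match the Betti, \'etale, de Rham and crystalline tensors of $A_{\tilde x}$. See \cite[\S\S1.1, 1.3]{Kis17}, in particular Propositions 1.1.13 and 1.3.9.
\end{itemize}
The papers \cite{Kis17,Ham} are written for $p>2$. The integral $p$-adic Hodge theory needed for $p=2$ is supplied by \cite{KMP}, and these foundations underlie \cite{KS,KSZ,MC} for all $p$. For treatments that are uniform in $p$, see \cite[\S4]{PaR} and \cite[\S4.3]{DvHKZ}. Nothing below depends on the parity of $p$.

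By Fact 2 we may $\sigma$-conjugate $b$ by $\cG(W)$. As $G(L)=G(\Q_p^{\mathrm{ur}})\cG(W)$, we may therefore assume that $b$ is decent \cite[1.8--1.14]{RZ}. Thus for all sufficiently divisible $r$ we have $b\in G(\Q_{p^r})$ and
$$b\,\sigma(b)\cdots\sigma^{r-1}(b)=z,\qquad\text{where}\quad z:=(r\nu_b)(p)\in Z_{J_b}(\Q_p).$$
Put $Q=p^r$. The group $\Sigma_b$, its tensors and all of $J_b(\Q_p)$ are defined over $\F_Q$, so $\IG_b$ descends to $\F_Q$ with its $\bG$-action. The Frobenius endomorphism of $\Sigma_b$ is $z^{-1}$. Hence the relative Frobenius $A\to A^{(Q)}$ is a quasi-isogeny from $(A,\iota\circ z)$ to $(A^{(Q)},\iota^{(Q)})$, compatible with level structures. That is,
\begin{equation}\label{eq:Frob}
\text{the $Q$-power Frobenius acts on $Y$ by}\ y\mapsto yz .
\end{equation}

\subsection{Lifting the $p$-divisible group}\label{sub:CM}

\begin{lemma}\label{lem:CM}
Let $T\subset J_b$ be a maximal torus over $\Q_p$.
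\begin{enumerate}
\item There is $\mu_T\in X_*(T)$, conjugate to $\mu^{-1}$ in $G$, such that $\langle\lambda,\mu_T\rangle=\langle\lambda,\nu_b\rangle$ for every $\Q_p$-rational character $\lambda$ of $T$.
\item There are a pair $(\tilde\Sigma,\eta_p)$ as in Fact 3 and a tensor-preserving quasi-isogeny from its special fiber to $\Sigma_b$, under which the Hodge filtration is the one defined by $\mu_T$.
\item The group $T(\Q_p)$ lifts to a group of self-quasi-isogenies of $\tilde\Sigma$. It acts on $V_{\Q_p}$ through a $\Q_p$-embedding $j:T\to G_{\Q_p}$, which is conjugate over $\ol L$ to the inclusion.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This assertion is invariant under $\sigma$-conjugation by $G(L)$. Let $A\subset T$ be the maximal split subtorus, and choose $\chi\in X_*(A)$ with the same centralizer in $G_L$ as $A$. We may assume that $\chi$ is a dominant cocharacter for a fixed Borel pair of $\cG_{\Z_p}$. Since $b\sigma(\chi)b^{-1}=\chi$ and $\sigma(\chi)$ is also dominant, $\sigma(\chi)=\chi$. So $\chi$ defines a standard parabolic subgroup $M_\chi N_\chi$ over $\Z_p$, with $b\in M_\chi(L)$ and $T_L\subset M_{\chi,L}$.

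Some $g^{-1}b\sigma(g)$ lies in the double coset \eqref{eq:b}. By the Iwasawa decomposition we can take $g=mn$ in $M_\chi(L)N_\chi(L)$. Write $m^{-1}b\sigma(m)\in M_\chi(W)\upsilon(p)M_\chi(W)$ by the Cartan decomposition. Then $\upsilon(p)N_\chi(L)$ meets the double coset \eqref{eq:b}. As $\mu$ is minuscule, $\upsilon$ is conjugate to $\sigma\mu^{-1}$ \cite[4.4.4]{BrT}.

Let $\mu_T$ be an $M_\chi(\ol L)$-conjugate of $\sigma^{-1}\upsilon$ with values in $T$. For a $\Q_p$-rational character $\lambda$ of $M_\chi$,
$$\langle\lambda,\mu_T\rangle=\mathrm{val}_p\,\lambda(b)=\langle\lambda,\nu_b\rangle .$$
Such $\lambda$ restrict to rational characters of $T$. They give a subgroup of finite index among these, because $A$ is a split central torus of $M_\chi$.

(2) Filter the isocrystal $(V_L^*,b\sigma)$ by $\mu_T$ over a finite extension $F/L$. The group $T(\Q_p)$ acts on this filtered isocrystal, so it preserves each step $D'$ of the Harder--Narasimhan filtration. By Zariski density, $T$ does too. The character $\lambda$ of $T$ on $\det D'$ is $\Q_p$-rational, since $T(\Q_p)$ commutes with $b\sigma$. The Hodge and Newton numbers of $D'$ are $\langle\lambda,\mu_T\rangle$ and $\langle\lambda,\nu_b\rangle$, which agree by (1). So the filtered isocrystal is weakly admissible, and it comes from a crystalline representation \cite{CF}.

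This representation, with its tensors, is a form of $(V^*_{\Q_p},(s_\alpha))$. Its class in $H^1(\Q_p,G)$ is the difference of the images of $b$ and $\mu_T$ in $\pi_1(G)_{\Gal_p}$ \cite[Prop.~1.20]{RZ}, \cite{Win}. That difference is zero by \eqref{eq:b}, so we may trivialize the form. After enlarging $F$, Galois acts through $\cG(\Z_p)$. As the weights are $0$ and $1$, the lattice $V_{\Z_p}$ is the Tate module of a $p$-divisible group $\tilde\Sigma$ \cite[Cor.~2.2.6]{Kis06}.

(3) By functoriality $T$ acts on the Galois representation and fixes its tensors. This defines $j$, and Tate's full faithfulness theorem gives the action on $\tilde\Sigma$. The comparison isomorphism conjugates $j$ to the inclusion over $B_{\mathrm{dR}}$, so the two are conjugate over $\ol L$.
\end{proof}

\subsection{Lifting the Igusa variety}

Keep the notation of Lemma \ref{lem:CM}. The group $\bG_T:=G(\A^{\infty,p})\times T(\Q_p)$ is a subgroup of $\bG$. We also view it as a subgroup of $G(\A^\infty)$ through $j$.

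\begin{proposition}\label{prop:lift}
There is a map $\Lambda_T:Y\to\Sh(\C)$ with the following properties.
\begin{enumerate}
\item It is injective and $\bG_T$-equivariant.
\item Suppose that $\gamma=(\gamma^p,t)\in\bG_T$ fixes $y$, and write $\Lambda_T(y)=[h,g]$. Then $\gamma_0:=g\gamma g^{-1}$ lies in $G(\Q)$ and fixes $h$. If $j(t)$ is strongly regular, then $(\gamma_0,\mu_h^{-1})$ is $G(\C)$-conjugate to $(t,\mu_T)$.
\item It induces a continuous $\bG_T$-equivariant surjection $\kappa_T:\Pi\to\pi_0(\Sh_\C)=\fC(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma_{b'}$ be the special fiber of $\tilde\Sigma$, and identify $\IG_b$ with $\IG_{b'}$ by Fact 2. Fact 3 attaches to $y\in Y$ a point $\tilde x\in\mS(\cO_F)$ with $A_{\tilde x}[p^\infty]=\tilde\Sigma$. The trivialization $\eta_p$ of its Tate module respects tensors. Hence $(\tilde x,\eta_p)$ is a point of $\Sh(\ol L)=\Sh(\C)$, which we call $\Lambda_T(y)$.

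(1) Both $Y$ and $\Sh(\C)$ embed in their Siegel counterparts, so we may argue with abelian varieties. Equivariance away from $p$ is clear. By Serre--Tate theory, a quasi-isogeny between two reductions lifts as soon as it lifts on $p$-divisible groups. So Lemma \ref{lem:CM}(3) gives equivariance for $T(\Q_p)$. If $\Lambda_T(y)=\Lambda_T(y_1)$, the quasi-isogeny between the two lifts respects $\eta_p$, so it is the identity on $\tilde\Sigma$. Its reduction shows that $y=y_1$.

(2) The first assertion restates $[h,g\gamma]=[h,g]$. The element $\gamma_0$ is the Betti realization of a self-quasi-isogeny of $A_{\tilde x}$ that acts on $\tilde\Sigma$ by $t$. Comparing Betti and crystalline cohomology through de Rham cohomology, we obtain an element of $G(\C)$ that conjugates $\gamma_0$ to $t$ and carries the filtration of $\mu_h^{-1}$ to that of $\mu_T$. The resulting conjugate of $\mu_h^{-1}$ commutes with $t$, so it lies in $X_*(T)$. Commuting cocharacters that define the same filtration are equal.

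(3) We repeat the construction in families. Cover $\IG_{b'}$ by affine opens $\mathrm{Spec}\,R$, each mapping into an affine open of the Siegel integral model. The ring $R$ is perfect and integral over a finitely generated $k$-algebra. The ring $\tilde R=W(R)\otimes_W\cO_F$ is complete and flat over $\cO_F$, with special fiber $R$. Serre--Tate theory lifts the polarized abelian scheme over $R$ to one over $\tilde R$ whose $p$-divisible group is the base change of $\tilde\Sigma$. Together with $\eta_p$, this defines a morphism from $\mathrm{Spec}\,B$, where $B=W(R)\otimes_W\ol L$, to the Siegel variety of infinite level.

Each $k$-point $y$ of $R$ gives an $\ol L$-point of $B$, which is sent to $\Lambda_T(y)$. Since $R\to\prod_yk$ is injective, so is $B\to\prod_y\ol L$. Hence the morphism factors through the closed subscheme $\Sh_{\ol L}$.

An open and closed subset $\Omega\subset\Sh_{\ol L}$ therefore gives an idempotent $e\in B$. After enlarging $F$ we have $e\in\tilde R[1/p]$. Since $R$ is reduced, the equation $e^2=e$ forces $e\in\tilde R$. Now $\Lambda_T(y)\in\Omega$ if and only if the image of $e$ in $R$ equals $1$ at $y$. So $\Lambda_T^{-1}(\Omega)$ is open and closed in $Y$ for the Zariski topology, and we obtain a continuous map $\kappa_T$. Its image is nonempty, closed and stable under $G(\A^{\infty,p})$. It is surjective by \eqref{eq:dense}.
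\end{proof}

\subsection{Monodromy}\label{sub:mon}

From here on $b$ is $\Q$-non-basic. Let $K^p$ and $\fX_p$ be small subgroups as in \S\ref{sub:test}. Let $U\subset J_b^{\mathrm{int}}$ be an open subgroup containing $\fX_p$, and put $K=K^p\times U$. By Fact 1, $\IG_b/K$ is the perfection of a smooth variety $\Ig_K$ of pure dimension $d$. We regard it as defined over $\F_Q$, with $r$ so divisible that all its components are geometrically connected.

For each component $Z$ of $\Ig_K$, choose a component $\tilde Z$ above it in the $\F_Q$-model of $\IG_b$. Its stabilizer $\Gamma_Z\subset K$ is the Galois group of $\tilde Z\to Z$. By \eqref{eq:Frob}, a point $y\in Y$ lies over a point $x\in\Ig_K(\F_{Q^n})$ exactly when
\begin{equation}\label{eq:u}
y\,z^nu=y\quad\text{for some}\ u\in K .
\end{equation}
This $u$ is unique. For $y\in\tilde Z(k)$ it is a Frobenius element of $x$ in $\Gamma_Z$, and we denote its conjugacy class by $u_x$. The Lang--Weil estimate \cite{LW}, applied to twists of finite quotients of $\tilde Z$, gives Chebotarev's theorem in the following form. For every locally constant class function $\Phi$ on $\Gamma_Z$,
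\begin{equation}\label{eq:Cheb}
Q^{-nd}\sum_{x\in Z(\F_{Q^n})}\Phi(u_x)\ \longrightarrow\ \int_{\Gamma_Z}\Phi\qquad\text{in Ces\`aro mean as}\ n\to\infty,
\end{equation}
where $\Gamma_Z$ has volume $1$. In particular Frobenius elements are dense in $\Gamma_Z$.

In \eqref{eq:u}, the element $z^nu$ is induced by a self-quasi-isogeny of an abelian variety that preserves a polarization up to a scalar. It is therefore semisimple, and $z^nu_p$ lies in a maximal torus of $J_b$. Proposition \ref{prop:lift}(2) for this torus gives:
\begin{equation}\label{eq:rational}
\text{some $\gamma_0\in G(\Q)$ is conjugate to $u_q$ in $G(\Q_q)$ and to $z^nu_p$ in $G(\ol L)$.}
\end{equation}

\begin{proposition}\label{prop:mon}
For every component $Z$ the following hold.
\begin{enumerate}
\item The projection $\Gamma_Z\to K_q/\fX_q$ is surjective.
\item For almost all $u\in\Gamma_Z$, in the sense of Haar measure, $u_p$ is strongly regular in $J_b$.
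\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\Gamma_q$ be the image of $\Gamma_Z$ in $K_q$. Let $\Delta\subset G(\Q_q)$ be the stabilizer of the $K^{p,q}U$-orbit of $\tilde Z$. Then $\Delta\cap K_q=\Gamma_q$. Also $\Delta$ is cocompact, because $\Delta\backslash G(\Q_q)/K_q$ injects into the finite set $\pi_0(\Ig_K)$.

Let $H$ be the identity component of the Zariski closure of $\Gamma_q$ in $G_{\Q_q}$. The Tate module of an abelian variety over the finitely generated field $\F_Q(Z)$ is semisimple, by Zarhin and Mori (see \cite{Zar}). So $H$ is reductive, and its normalizer in $G_{\Q_q}$ has reductive identity component. This normalizer contains $\Delta$, since $\Delta$ commensurates $\Gamma_q$. An algebraic subgroup of a split group whose $\Q_q$-points are cocompact contains a Borel subgroup \cite[Prop.~9.3]{BoT}. A reductive parabolic subgroup is the whole group, so $H$ is normal.

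Take a Frobenius element $u\in\Gamma_Z$, and $\gamma_0$ as in \eqref{eq:rational}. Each $\Q$-simple factor $G_i$ of $G^{\ad}$ has a root $\alpha$ with $\langle\alpha,\nu_b\rangle\ne0$, and then $|\alpha(z^nu_p)|\ne1$. So $\gamma_0$ has infinite order in $G_i(\Q)$. The group $G_i(\Q)$ injects into each $\Q_q$-simple factor of $G_i$. Hence $u_q$ has infinite order in every $\Q_q$-simple factor of $G^{\ad}$. A power of $u_q$ lies in the normal subgroup $H$, so $H\supset G_{\der}$.

By Chevalley's theorem \cite[Cor.~7.9]{Borel}, $\Lie\Gamma_q$ contains $[\Lie H,\Lie H]=\Lie G_{\der}$. So $\Delta\cdot Z_G(\Q_q)$ is open and cocompact in $G(\Q_q)$, hence of finite index. It therefore contains $\varrho(G_{\scn}(\Q_q))$, which is generated by divisible root groups. That group is perfect, so taking commutators shows that it lies in $\Delta$. Thus $\Gamma_q\supset\varrho(K_{\scn})$.

(2) The image of $\Gamma_Z$ in $U$ is a $p$-adic Lie group. The elements of it that are not strongly regular form a closed analytic subset, which is null unless it has an interior point. So if (2) fails, there is a nonempty open set $\Omega\subset\Gamma_Z$ on which $u_p$ is never strongly regular. By (1), the map $\Gamma_Z\to K_q/\fX_q$ is open. After shrinking $\Omega$, we may therefore assume that $u_q$ is strongly regular on $\Omega$. For a Frobenius element $u\in\Omega$, \eqref{eq:rational} shows that $z^nu_p$ is strongly regular in $G$, hence in $J_b$. As $z$ is central in $J_b$, this is a contradiction.
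\end{proof}

\section{Cohomology of Igusa varieties in degree zero}\label{sec:count}

\subsection{Comparison with the inner form}

Let $\mathcal P$ be the set of pairs $(y,\gamma)\in Y\times\bG$ with $y\gamma=y$. The group $\bG$ acts on it by $(y,\gamma)g=(yg,g^{-1}\gamma g)$. Write $\bG_{y,\gamma}$ for the stabilizer of a pair and $\bG_\gamma$ for the centralizer of $\gamma$. Let $T\subset J_b$ be a maximal torus, with $j$ as in Lemma \ref{lem:CM}. For $t\in T(\Q_p)$ such that $j(t)$ is strongly regular, put
$$m_T(t)=\sum_{(y,\gamma)}\vol(\bG_{y,\gamma}\backslash\bG_\gamma)\,O_{\gamma^p}(f^p).$$
The sum is over the $\bG$-orbits in $\mathcal P$ for which $\gamma_p$ is conjugate to $t$ in $J_b(\Q_p)$.

\begin{lemma}\label{lem:compare}
We have $m_T(t)\le m'(j(t))$.
\end{lemma}

\begin{proof}
The centralizer of $t$ in $J_b$ is $T$. So the sum can be taken over the $\bG_T$-orbits of pairs with $\gamma_p=t$. To such an orbit, Proposition \ref{prop:lift}(2) attaches the $G(\Q)$-orbit of a pair $(\gamma_0,h)$, where $\Lambda_T(y)=[h,g]$ and $\gamma_0=g\gamma g^{-1}$.

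This assignment is injective. Suppose that $(y_1,\gamma_1)$ gives the same pair, with $\Lambda_T(y_1)=[h,g_1]$. Then $w=g^{-1}g_1$ satisfies $w^{-1}\gamma w=\gamma_1$. So $w_p$ centralizes $j(t)$, which means that $w\in\bG_T$. Now Proposition \ref{prop:lift}(1) gives $y_1=yw$.

Let $S$ be the centralizer of $\gamma_0$. Then $\bG_\gamma=g^{-1}S(\A^\infty)g\subset\bG_T$. Since $S(\Q)$ fixes $h$, Proposition \ref{prop:lift}(1) also gives $\bG_{y,\gamma}=g^{-1}S(\Q)g$. So the term of $(y,\gamma)$ equals
$$\vol\big(S(\Q)\backslash S(\A^\infty)\big)\,O_{\gamma_0}(f^p).$$
It vanishes unless $\gamma_0$ is elliptic at $q$.

Group the nonzero terms according to the $G(\A^{\infty,q})$-conjugacy class of $\gamma_0$. By Proposition \ref{prop:lift}(2), the terms in one group are indexed by a subset of a set $\cE$ as in Proposition \ref{prop:transfer}. The corresponding set $\cE'$ indexes at least as many terms of \eqref{eq:m'} for $m'(j(t))$, and all these terms have the same value by \eqref{eq:match}. Different groups give disjoint sets $\cE'$, and every term of \eqref{eq:m'} is nonnegative.
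\end{proof}

\subsection{The number of components}

\begin{theorem}\label{thm:bound}
For $K=K^p\times U$ as in \S\ref{sub:mon}, we have $\#(\Pi/K)\le\#(\fC(G)/K^p\fX_p)$.
\end{theorem}

\begin{proof}
The right side is the integer $c$ of \eqref{eq:c}. Give $U$ volume $1$. Let $\phi$ be the characteristic function of a compact open set of strongly regular elements of $U$, stable under $U$-conjugation and under multiplication by $\fX_p$. For $n\ge1$ consider the weighted count
$$P_n=\sum_{x\in\Ig_K(\F_{Q^n})}f_q(u_{x,q})\,\phi(u_{x,p}).$$
Define $f_n(\gamma)=f^p(\gamma^p)\phi(z^{-n}\gamma_p)$ on $\bG$. The group $K$ has volume $1$ and acts freely on $\mathcal P$. So \eqref{eq:u} gives
$$P_n=\sum_{(y,\gamma)\in\mathcal P/K}f_n(\gamma)=\sum_{(y,\gamma)\in\mathcal P/\bG}\ \int_{\bG_{y,\gamma}\backslash\bG}f_n(g^{-1}\gamma g)\,dg .$$

Let $T$ run over representatives of the finitely many $J_b(\Q_p)$-conjugacy classes of maximal tori. Let $w_T$ be the index of $T(\Q_p)$ in the normalizer of $T$ in $J_b(\Q_p)$, and put $a_T(t)=O_t(\phi)$. The function $a_T$ satisfies the hypotheses of Proposition \ref{prop:estimate} for the embedding $j$ and the cocharacter $\nu=r\nu_b$. Note that $T$ has the same roots in $M$ as in $J_b$, because $j$ is conjugate to the inclusion, and that $p^{\langle2\rho,\nu\rangle}=Q^d$.

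A strongly regular conjugacy class of $J_b(\Q_p)$ meets exactly one $T$, and meets it in $w_T$ points. By (J2), $j(tz^n)$ is strongly regular whenever $a_T(t)\ne0$. Sorting the orbits by the class of $\gamma_p$ and applying Lemma \ref{lem:compare}, we get
$$P_n=\sum_T\frac1{w_T}\sum_{t\in T(\Q_p)}a_T(t)\,m_T(tz^n)\ \le\ \sum_T\frac1{w_T}\sum_{t\in T(\Q_p)}a_T(t)\,m'(j(tz^n)).$$
Proposition \ref{prop:estimate} and Weyl's integration formula on $J_b(\Q_p)$ now yield
$$\limsup_{n\to\infty}Q^{-nd}P_n\ \le\ c\sum_T\frac1{w_T}\int_{T(\Q_p)}D_{J_b}(t)\,O_t(\phi)\,dt=c\int_U\phi\ \le\ c .$$
Together with \eqref{eq:Cheb}, this shows that
$$\sum_Z\int_{\Gamma_Z}f_q(u_q)\,\phi(u_p)\,du\ \le\ c .$$

Let the support of $\phi$ increase to the set of all strongly regular elements of $U$. By Proposition \ref{prop:mon}(2), each integral tends to $\int_{\Gamma_Z}f_q(u_q)\,du$. By Proposition \ref{prop:mon}(1), this equals $\int_{K_q}f_q=1$. So the number of components $Z$, which is $\#(\Pi/K)$, is at most $c$.
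\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:A}}

The bound in Theorem \ref{thm:bound} does not depend on $U$. Letting $U$ shrink to $\fX_p$, we find that
$$\#(\Pi/K^p\fX_p)\le\#(\fC(G)/K^p\fX_p).$$
For any maximal torus $T\subset J_b$, the group $K^p\fX_p$ lies in $\bG_T$, and $j$ is the identity on $\fX_p$. So the surjection $\kappa_T$ of Proposition \ref{prop:lift}(3) induces a bijection between these two finite sets. The groups $K^p\fX_p$ can be taken arbitrarily small. Hence $\kappa_T:\Pi\to\fC(G)$ is a homeomorphism.

For two tori $T$ and $T'$, the homeomorphism $\kappa_{T'}\kappa_T^{-1}$ commutes with $G(\A^{\infty,p})$, so it is a translation by \eqref{eq:dense}. Thus a single one of these maps, say $\kappa$, is $\bG_T$-equivariant for every $T$. By \eqref{eq:zeta},
$$\kappa\big(y\cdot(g^p,\delta)\big)=\kappa(y)\,g^p\,\zeta_b(\delta),\qquad y\in\Pi,\quad g^p\in G(\A^{\infty,p}),$$
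for every semisimple $\delta\in J_b(\Q_p)$. Semisimple elements are dense, so this holds for all $\delta$.

Therefore $H^0(\IG_b,\ol\Q_\ell)$ is the space of locally constant functions on $\fC(G)$, with $\bG$ acting by these translations. This space is the direct sum of the smooth characters of $\fC(G)$. By \S\ref{sub:one-dim} those are the $\pi^\infty$ for $\pi$ as in Theorem \ref{thm:A}, and $\bG$ acts on the line spanned by $\pi^\infty$ through $\pi^{\infty,p}\otimes(\pi_p\circ\zeta_b)$. \qed

\end{document}
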